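# A short proof of the Blakers–Massey theorem for fibred spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Ferrario base their homotopy theory of fibred spaces on a Blakers–Massey theorem. We give a short, self-contained proof of that theorem in full generality. We do not assume classical homotopy excision; it is a special case of the argument. The central step is one explicit formula: colour the vertices of a barycentric subdivision with two colours, and reweight the barycentric coordinates by two distance functions. This replaces both the general position argument of the usual proof and the inductive cube deformations of Puppe's proof.

## 1. Introduction

### The theorem

We recall the setting of [3]. Let $\mathfrak F$ be a small category with a faithful functor $F$ to compactly generated Hausdorff spaces. A *fibred space* is a map $X\to\bar X$ of such spaces in which each fibre is identified with $FW$ for some object $W$ of $\mathfrak F$. An *$\mathfrak F$-map* is a compatible pair of maps of total and base spaces that is given on each fibre by a morphism of $\mathfrak F$. An object $V$ is regarded as a fibred space over a point.

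A *relative $\mathfrak F$-complex* $(X,A)$ is built from an arbitrary fibred space $A$ by attaching cells $W\times D^n$ along $\mathfrak F$-maps defined on $W\times S^{n-1}$, for $n=0,1,2,\dots$ in turn. The pushouts and their union are formed on total spaces and on base spaces [4, §§2–3].

For $r\ge1$ and a base point $*_V\colon V\to A$, the set $\pi_r^{\mathfrak F}(X,A;*_V)$ consists of the based homotopy classes of $\mathfrak F$-maps $V\times(D^r,S^{r-1})\to(X,A)$. Call $(X,A)$ *$n$-connected at $V$* if these sets are trivial for $1\le r\le n$ and all base points $V\to A$, and every $\mathfrak F$-map $V\to X$ is homotopic to one into $A$.

**Theorem 1.** *Let $(X,A)$ be a relative $\mathfrak F$-complex with subcomplexes $X_1,X_2$ such that $X=X_1\cup X_2$ and $A=X_1\cap X_2$. Let $*_V\colon V\to A$ be a base point. Suppose that $(X_i,A)$ is $n_i$-connected at $V$, where $n_1,n_2\ge0$. Then*
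$$\pi_r^{\mathfrak F}(X_1,A;*_V)\longrightarrow\pi_r^{\mathfrak F}(X,X_2;*_V)\qquad(r\ge1)$$
*is bijective for $r<n_1+n_2$ and surjective for $r=n_1+n_2$.*

This is Theorem (5.3) of [3], with connectivity required only at the one object $V$. It is the main theorem of that paper: the Whitehead theorems, obstruction theory, finiteness obstruction and torsion theorem are derived from it through the axiomatic theory of [2].

### Previous proofs

The theorem for ordinary spaces goes back to Blakers and Massey [5]. Three approaches are relevant here.

1. **General position.** The proof in [8] and [9, Theorem 4.23] replaces the given pairs by pairs without low-dimensional cells and reduces to a case with few cells. It then uses piecewise linear approximation and a dimension count. Baues and Ferrario adapt this proof. They also remark [3, (5.4)] that one could pass to function spaces and quote Spanier's excision theorem [13]. That route leaves the difficulty in the quoted theorem.

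2. **Puppe's proof** ([7]; see [6, §6.9], and [11] for its extension to cubical diagrams). This is the simplest earlier proof from first principles that I know. It needs neither cell replacement nor general position. It subdivides a cube and proves a radial deformation lemma that controls how many coordinates of certain points lie in prescribed intervals. It propagates this control by induction over all the small cubes, and then counts coordinates.

3. **Descent.** The type-theoretic proof [10], its translations and extensions [12, 1], and Wärn's zigzag construction [15] apply in much more general settings. They rest on descent for homotopy pushouts and on connectivity results for joins or wedges.

### What is new

The contribution is the proof. Like the first two approaches, it deforms a family of paths until each path lies wholly in one of the two pieces, and then shortens the paths. The difficulty lies in the first deformation. We obtain it from the ordinary compression of a skeleton, followed by **a single explicit self-map of the parameter space**, formula (3) below.

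Compared with Puppe's proof, this eliminates the radial deformation lemma [6, 6.9.1], the induction that carries its estimate through the higher-dimensional cubes [6, 6.9.2], and the analysis of the projected preimages. No auxiliary lemma takes their place.

The colouring we use is the classical decomposition of a complex into a skeleton and its dual skeleton. Pushing along the segments that join the two is familiar from Stallings' engulfing argument [14]. Here the direction of the push varies with the time along the path. I have not seen this device used to prove excision.

### Facts used

We use the exponential law, Lebesgue numbers, barycentric subdivision, the exact homotopy sequence of a pair, and the following two elementary facts.

**(A)** A pair $(Z,Z_0)$ is $n$-connected if and only if every map $(D^k,\partial D^k)\to(Z,Z_0)$ with $0\le k\le n$ is homotopic through maps of pairs to a map into $Z_0$. The homotopy can then be chosen relative to $\partial D^k$ [9, §4.1].

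**(B)** If $(Z,Z_0)$ is $n$-connected and $(L,L_0)$ is a finite CW pair, then every map $(L,L_0)\to(Z,Z_0)$ is homotopic relative to $L_0$ to a map sending the $n$-skeleton into $Z_0$.

To obtain (B), apply (A) to the cells outside $L_0$ of dimension at most $n$, in order of dimension, and extend each homotopy over $L$ by the homotopy extension property.

## 2. Excision for spaces

Throughout, $I=[0,1]$. Let $Y=Y_1\cup Y_2$ be a topological space, let $Y_0=Y_1\cap Y_2$, and let $*\in Y_0$. The following condition lets us treat open covers and cell complexes together.

> **(N)** There is a homotopy $d_s\colon Y\to Y$ with $d_0=\mathrm{id}$, $d_s(*)=*$ and $d_s(Y_i)\subset Y_i$, such that the interiors of $d_1^{-1}(Y_1)$ and $d_1^{-1}(Y_2)$ cover $Y$.

If the interiors of $Y_1$ and $Y_2$ already cover $Y$, we can take $d_s=\mathrm{id}$. So the next theorem includes classical homotopy excision.

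**Theorem 2.** *Assume (N), and let $(Y_i,Y_0)$ be $n_i$-connected, where $n_1,n_2\ge0$. Then, for $r\ge 1$, the map $\pi_r(Y_1,Y_0,*)\to\pi_r(Y,Y_2,*)$ is bijective if $r<n_1+n_2$ and surjective if $r=n_1+n_2$.*

**Proof.** Let $P$ be the space of paths in $Y$ that start at $*$ and end in $Y_2$. Let $Q\subset P$ consist of the paths that lie in $Y_1$. The map in the theorem is $\pi_{r-1}(Q)\to\pi_{r-1}(P)$, based at the constant path. It therefore suffices to show that $(P,Q)$ is $(n_1+n_2-1)$-connected.

Let $K$ be a simplex of dimension less than $n_1+n_2$. A map $(K,\partial K)\to(P,Q)$ is a map $f\colon K\times I\to Y$ with
$$f(K\times0)=*,\qquad f(K\times1)\subset Y_2,\qquad f(\partial K\times I)\subset Y_1. \tag{1}$$
By (A), we must deform $f$, preserving (1), to a map into $Y_1$. The homotopy $d_sf$ preserves (1), so we may assume that the interiors of $f^{-1}(Y_1)$ and $f^{-1}(Y_2)$ cover $K\times I$.

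**Step 1: subdivide and compress.** Subdivide $K$ and $I$ barycentrically, at least once. By a *cell* of $K\times I$ we mean a product of two closed simplices of these subdivisions. By Lebesgue's lemma, we can subdivide so often that any two cells that meet are both mapped into $Y_1$ or both mapped into $Y_2$.

Let $L_i$ be the union of the cells mapped into $Y_i$. Let $B_1$ be the union of the cells not mapped into $Y_2$, and $B_2$ the union of those not mapped into $Y_1$. Then
$$K\times I=L_1\cup L_2=B_1\cup L_2=L_1\cup B_2,\qquad B_1\cap B_2=\emptyset .$$

Each vertex $v$ of the subdivided $K$ is the barycentre of a simplex of the preceding subdivision. Give $v$ the colour $c(v)=1$ if that simplex has dimension less than $n_1$, and $c(v)=2$ otherwise. The vertices of any one simplex come from distinct dimensions in $\{0,\dots,n_1+n_2-1\}$, so at most $n_i$ of them have colour $i$. Let $K_i$ be the union of the simplices all of whose vertices have colour $i$. Then $K_i\times I$ lies in the $n_i$-skeleton of $K\times I$.

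Apply (B), with $n=n_i$, to $f\colon(L_i,L_1\cap L_2)\to(Y_i,Y_0)$ for $i=1,2$. The two homotopies are stationary on $L_1\cap L_2$, so they glue to a homotopy $f\simeq g$. This preserves (1), because $K\times0\subset L_1\cap L_2$, $K\times1\subset L_2$ and $\partial K\times I\subset L_1$. The map $g$ sends $L_i$ into $Y_i$ and the $n_i$-skeleton of $L_i$ into $Y_0$. Hence
$$g\big(L_2\cup(K_1\times I)\big)\subset Y_2,\qquad g\big(L_1\cup(K_2\times I)\big)\subset Y_1. \tag{2}$$

**Step 2: reweight.** Write $x\in K$ as $x=\sum_v x_v\,v$ in the barycentric coordinates of the subdivision. Put $\lambda_i(x)=\sum_{c(v)=i}x_v$, so that $\lambda_1+\lambda_2=1$. The sets
$$C_i=\{(x,t)\in B_i:\lambda_i(x)\ge\tfrac13\}\qquad(i=1,2)$$
are closed and disjoint. Let $w_1=\operatorname{dist}(\,\cdot\,,C_2)$ and $w_2=\operatorname{dist}(\,\cdot\,,C_1)$, where the distance to the empty set is taken to be $1$. Define $\theta\colon K\times I\to K\times I$ by
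$$\theta(x,t)=\left(\frac{\sum_v w_{c(v)}(x,t)\,x_v\,v}{\sum_v w_{c(v)}(x,t)\,x_v},\ t\right). \tag{3}$$

The denominator is $w_1\lambda_1+w_2\lambda_2$. It is positive, since $w_i\lambda_i>0$ on $C_i$ and both weights are positive outside $C_1\cup C_2$. So $\theta$ is continuous. It maps each cell into itself, because a zero coordinate stays zero. It maps $C_i$ into $K_i\times I$, because the other colour has weight zero on $C_i$.

Cells are convex, so the straight-line homotopy from the identity to $\theta$ also maps each cell into itself. Thus $g$ is homotopic to $h=g\theta$ through maps satisfying (1).

If $\lambda_1(x)\ge\frac13$, then every point $(x,t)$ lies in $L_2$ or in $C_1$. Therefore $\theta(x,t)\in L_2\cup(K_1\times I)$. By (2), and by symmetry,
$$\lambda_1(x)\ge\tfrac13\ \Longrightarrow\ h(x\times I)\subset Y_2,\qquad\quad \lambda_2(x)\ge\tfrac13\ \Longrightarrow\ h(x\times I)\subset Y_1. \tag{4}$$

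**Step 3: shorten the paths.** Choose a continuous $\varphi\colon K\to I$ that equals $0$ where $\lambda_2\le\frac13$ and equals $1$ where $\lambda_1\le\frac13$. Put
$$h_s(x,t)=h\big(x,\,(1-s+s\varphi(x))\,t\big).$$
The first and third conditions of (1) clearly persist. So does the second: an endpoint moves only if $\varphi(x)<1$, and then the whole path lies in $Y_2$ by (4).

Finally, $h_1$ maps into $Y_1$. If $\varphi(x)=0$, the path $h_1(x,\cdot)$ is constant at $*$. If $\varphi(x)>0$, it lies in $Y_1$ by (4). ∎

The proof makes no exception for $n_i=0$, in which case $K_i$ and $C_i$ are empty. It also covers the pointed sets in degree $r=1$, where surjectivity comes from $\dim K=0$ and injectivity from $\dim K=1$.

## 3. Proof of Theorem 1

It remains to translate the definitions and check (N).

**Translation.** Let $Y$ be the set of $\mathfrak F$-maps $V\to X$. Topologize it as a subspace of $\operatorname{Map}(FV,X)\times\bar X$, with the compact-open topology on the first factor. Let $q\colon Y\to\bar X$ be the projection, and put $Y_i=q^{-1}(\bar X_i)$ for $i=1,2$. Then $Y=Y_1\cup Y_2$, and $Y_0=q^{-1}(\bar A)$ contains the point $*=*_V$.

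For a compact polyhedron $Z$, the exponential law identifies $\mathfrak F$-maps $V\times Z\to X$ with continuous maps $Z\to Y$. Maps into $X_1$, $X_2$, $A$ correspond to maps into $Y_1$, $Y_2$, $Y_0$. So $(Y_i,Y_0)$ is $n_i$-connected, and the map in Theorem 1 is the map in Theorem 2.

**Condition (N).** The usual cell-by-cell construction gives an $\mathfrak F$-map $R\colon X\times I\to X\times I$ that retracts onto $X\times0\cup A\times I$ and preserves each $X_i\times I$. We recall it.

Choose retractions $\rho_n\colon D^n\times I\to D^n\times0\cup S^{n-1}\times I$, and start with the identity on $X\times0\cup A\times I$. Once $R$ is defined over the $(n-1)$-skeleton, extend it over each $n$-cell, with characteristic map $\Phi\colon W\times D^n\to X$, by
$$R\circ(\Phi\times1_I):=R\circ(\Phi\times1_I)\circ(1_W\times\rho_n).$$
The right side is an already defined $\mathfrak F$-map, and the formula agrees with the earlier values of $R$. The result is continuous on total and base spaces, because $-\times I$ preserves pushouts and sequential colimits. By induction it preserves $X_i\times I$, since $X_i$ is a subcomplex.

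Let $d_s\colon X\to X$ be the first component of $R(\cdot,s)$. This $\mathfrak F$-homotopy starts at the identity, fixes $A$, and preserves $X_1$ and $X_2$. On the base, write $\bar R(b,1)=(\bar d_1(b),u(b))$. Then $u=1$ on $\bar A$, and $u(b)>0$ implies $\bar d_1(b)\in\bar A$. Hence the open sets
$$U_1=\{u>0\}\cup(\bar X\smallsetminus\bar X_2),\qquad U_2=\{u>0\}\cup(\bar X\smallsetminus\bar X_1)$$
cover $\bar X$ and satisfy $\bar d_1(U_i)\subset\bar X_i$.

Composition with $d_s$ is a homotopy on $Y$ that starts at the identity, fixes $*$, and preserves $Y_1$ and $Y_2$. At $s=1$ it carries the open set $q^{-1}(U_i)$ into $Y_i$, and these two open sets cover $Y$. Thus (N) holds, and Theorem 1 follows from Theorem 2. ∎

No finiteness assumption on the complexes and no compactness assumption on the fibres was used. The proof is unchanged in the alternative setting of [3], in which all topological spaces are allowed and the fibres are locally compact Hausdorff.

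## References

1. M. Anel, G. Biedermann, E. Finster, A. Joyal, *A generalized Blakers–Massey theorem*, J. Topology 13 (2020), 1521–1553.
2. H.-J. Baues, *Combinatorial Foundation of Homology and Homotopy*, Springer, 1999.
3. H.-J. Baues, D. L. Ferrario, *Homotopy and homology of fibred spaces*, arXiv:math/0208187.
4. H.-J. Baues, D. L. Ferrario, *Stratified fibre bundles*, arXiv:math/0208185.
5. A. L. Blakers, W. S. Massey, *The homotopy groups of a triad II*, Ann. of Math. 55 (1952), 192–201.
6. T. tom Dieck, *Algebraic Topology*, European Mathematical Society, 2008.
7. T. tom Dieck, K. H. Kamps, D. Puppe, *Homotopietheorie*, Lecture Notes in Math. 157, Springer, 1970.
8. B. Gray, *Homotopy Theory*, Academic Press, 1975.
9. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
10. K.-B. Hou (Favonia), E. Finster, D. Licata, P. L. Lumsdaine, *A mechanization of the Blakers–Massey connectivity theorem in homotopy type theory*, arXiv:1605.03227.
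11. B. A. Munson, *A purely homotopy-theoretic proof of the Blakers–Massey theorem for n-cubes*, Homology Homotopy Appl. 16 (2014), no. 1, 333–339.
12. C. Rezk, *Proof of the Blakers–Massey theorem*, notes, rezk.web.illinois.edu/freudenthal-and-blakers-massey.pdf.
13. E. H. Spanier, *The homotopy excision theorem*, Michigan Math. J. 14 (1967), 245–255.
14. J. Stallings, *The piecewise-linear structure of Euclidean space*, Proc. Cambridge Philos. Soc. 58 (1962), 481–488.
15. D. Wärn, *Path spaces of pushouts*, arXiv:2402.12339.
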